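\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\plug}{\triangleleft}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cX}{\mathcal X}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\title{Two-Point Amalgamation and Ramsey Properties of Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is \emph{$2$-amalgamable} if any two of its members can be
glued, within the class, along any prescribed common subpermutation of order
one or two. Cameron has shown that only five infinite classes allow gluing
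along subpermutations of every order. Jelínek and Valtr asked which classes are
$2$-amalgamable, and whether there are infinitely many of them.

We answer both questions: there are exactly twelve infinite $2$-amalgamable
classes. Two of them, $\Av(2413)$ and $\Av(3142)$, appear to be new examples.
We also show that the other ten are precisely the infinite atomic classes with
the Ramsey property for points and pairs.
\end{abstract}

\section{Introduction}

A basic task of structural Ramsey theory is to list the classes of a given kind
that have the amalgamation property or the Ramsey property. For permutations,
Cameron~\cite{cam} found that there are five infinite classes with
amalgamation, and B\"ottcher and Foniok~\cite{bofo} showed that all five are
Ramsey. Braunfeld and Simon~\cite{brsi} later extended Cameron's classification
to any finite number of linear orders.

Jelínek and Valtr~\cite{jv} considered a finer hierarchy, in which the
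amalgamation or Ramsey property is only required for subpermutations of order
at most~$k$. For $k\ge3$, they noted that Cameron's argument leaves the same
five classes. For $k=1$, the Ramsey property amounts to unsplittability, and
examples abound: every wreath-closed class is one. This level was further
studied by Albert and Jelínek~\cite{alje} and by Jelínek and Opler~\cite{jeop}.
For $k=2$, Jelínek and Valtr observed that $\Av(132)$ and the separable
permutations are additional examples with amalgamation. They asked for all the
examples, and whether their number is finite~\cite[Problem~5]{jv}. The lack of
knowledge about this level is noted again in~\cite{jeop}, and we are not aware
of any later progress.

In this paper, we settle the case $k=2$, both for amalgamation and for the
Ramsey property. On the positive side, we show that $\Av(2413)$ and $\Av(3142)$
are $2$-amalgamable. On the negative side, we show that these two complete the
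list. In particular, a $2$-amalgamable class containing both $2413$ and $3142$
contains every permutation. We make no assumption on the basis of the class.

\subsection{Basic notions}

We view a permutation as a finite set of points in the plane with distinct
abscissas and distinct heights, up to order-isomorphism. The coordinates of a
point $a$ are $x(a)$ and $y(a)$. A \emph{class} is a set of permutations closed
under taking subpermutations, and $\Av(F)$ is the class of permutations that
contain no member of~$F$. A \emph{pair} consists of two distinct points, and
its \emph{direction} is either increasing or decreasing.

The direct sum $\alpha\oplus\beta$ places $\beta$ to the right of and above
$\alpha$, while the skew sum $\alpha\ominus\beta$ places it to the right and
below. The \emph{separable} permutations are generated from single points by
these two operations, and they form the class $\Av(2413,3142)$. The class
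$\Av(132)$ is generated by $\ominus$ and by $\alpha\mapsto\alpha\oplus1$. An
expression that builds an object by such operations is a \emph{derivation}.

We often use the reflections in a horizontal line, in a vertical line and in
the main diagonal. Each of them exchanges $2413$ with $3142$.

\subsection{Amalgamation, homogeneity and Ramseyness}

A class $C$ is \emph{$\pi$-amalgamable} if for any $\rho_1,\rho_2\in C$, each
with a marked copy of $\pi$, some $\sigma\in C$ contains copies of $\rho_1$ and
$\rho_2$ in which the marked copies coincide. It is \emph{$\pi$-Ramsey} if for
each $\rho\in C$ there is a $\sigma\in C$ such that every two-coloring of the
copies of $\pi$ in $\sigma$ is constant on some copy of~$\rho$. The class is
\emph{$k$-amalgamable} or \emph{$k$-Ramsey} if it has the respective property
for all $\pi\in C$ of order at most~$k$. It is \emph{atomic} if any two of its
members are contained in a third.

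A $1$-amalgamable class containing $12$ contains all increasing permutations,
and similarly for~$21$. Apart from the trivial class $\{1\}$, all nonempty
examples are therefore infinite. We can now state our results.

\begin{theorem}\label{thm-main}
An infinite permutation class is $2$-amalgamable if and only if it is one of
the following twelve:
\begin{itemize}
\item[(a)] $\Av(12)$, $\Av(21)$, $\Av(231,312)$, $\Av(132,213)$, or the class
of all permutations;
\item[(b)] $\Av(132)$, $\Av(213)$, $\Av(231)$, $\Av(312)$, or
$\Av(2413,3142)$;
\item[(c)] $\Av(2413)$ or $\Av(3142)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-ramsey}
An infinite atomic permutation class is $2$-Ramsey if and only if it is one of
the ten classes in (a) and (b).
\end{theorem}

We rely on the following earlier results.

\begin{fact}\label{fac-known}
\leavevmode
\begin{enumerate}
\item The classes in (a) are $k$-amalgamable~\cite{cam} and
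$k$-Ramsey~\cite{bofo} for all~$k$.
\item An atomic $\pi$-Ramsey class is $\pi$-amalgamable
(Nešetřil~\cite{nese}; see \cite[Fact~1.4]{jv}).
\item The classes $\Av(132)$ and $\Av(2413,3142)$ are $1$-Ramsey
\cite[Corollary~2.5 and Proposition~2.7]{jv}.
\end{enumerate}
\end{fact}

Theorem~\ref{thm-main} can also be read as a strengthening of Cameron's theorem
on homogeneous permutations. An \emph{infinite permutation} is an infinite set
with two linear orders, and its \emph{age} is the class of its finite
subpermutations. It is \emph{$2$-homogeneous} if every isomorphism between
subsets of size at most two extends to an automorphism. The age is then clearly
$2$-amalgamable, and Lemma~\ref{lem-limit} provides a converse.

\begin{corollary}
The ages of the $2$-homogeneous infinite permutations are exactly the twelve
classes of Theorem~\ref{thm-main}.
\end{corollary}

In Section~\ref{sec-pos}, we show that the listed classes are $2$-amalgamable.
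In Section~\ref{sec-neg}, we show that there are no others.
Section~\ref{sec-ram} deals with the Ramsey property.

\section{Amalgamable classes and active sites}\label{sec-pos}

We begin with the classes in (b). Their amalgamability is stated without proof
in~\cite{jv}, and the argument is a useful model for what follows.

\begin{proposition}\label{pro-easy}
The classes $\Av(2413,3142)$ and $\Av(132)$ are $2$-amalgamable.
\end{proposition}
\begin{proof}
Fix derivations of two marked permutations. Let $Y_i$ be a subterm of the
$i$-th derivation containing its marks, and let $Y$ be an amalgam of $Y_1$
and~$Y_2$. Applying to $Y$ the remaining operations of the first derivation,
and then those of the second, gives the required amalgam. This can fail only in
$\Av(132)$, when $Y_i$ is the last point of a subterm $A_i\oplus1$.

For one mark, let $Y_i$ be the marked point, or $A_i\oplus1$ in the exceptional
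case. We may then take $Y=(A_1\ominus A_2)\oplus1$, with $A_i$ empty when there
is no exception. For two marks, let $Y_i$ be the smallest subterm containing
both. Its outer operation is determined by the direction of the pair, and each
argument contains one mark. We amalgamate the corresponding arguments and apply
this operation.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{thm-2413}
The class $\Av(2413)$ is $2$-amalgamable.
\end{theorem}

To imitate the preceding proof, we need derivations for $2413$-avoiders. These
will keep track of places where a new highest point may be inserted, the
`active sites' familiar from generating trees~\cite{sta,west}.

\subsection{Configurations}

A \emph{configuration} is a nonempty finite sequence of \emph{items}, each of
which is a point~$\bullet$ or a \emph{site}~$\circ$, together with a linear
order of the points by height. It is \emph{valid} if it has no subsequence
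$a,s,b,c$ in which $a,b,c$ are points with $y(b)<y(a)<y(c)$, and $s$ is either
a site or a point higher than~$c$. The valid configurations without sites are
exactly the $2413$-avoiders.

Let $A\ominus B$ be the concatenation of $A$ and $B$, with the points of $A$
above those of~$B$. If $B$ has a site, let $B\plug A$ be obtained by replacing
the \emph{leftmost} site of $B$ with $A$, again with the points of $A$ above
those of~$B$. We say that this site is \emph{consumed}. Note that
\begin{equation}\label{eq-skew}
A\ominus B=(\circ\ominus B)\plug A.
\end{equation}
For instance,
$3142=\bigl(\bullet\ominus((\bullet\ominus\circ)\plug(\circ\ominus\bullet))
\bigr)\plug\bullet$.

\begin{lemma}\label{lem-grammar}
A configuration is valid if and only if it can be derived from single points
and single sites by the operations $\ominus$ and~$\plug$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be valid. Then $\circ\ominus B$ is valid, so
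by~\eqref{eq-skew} it suffices to check $B\plug A$. Let $t$ be the consumed
site, and suppose that $a,s,b,c$ is a forbidden subsequence. If $a$ or $b$
belongs to $A$, then comparing heights gives $a,c\in A$, so all four items are
in~$A$. Otherwise, if $c\in A$, then $s$ is to the left of $A$, so it is
neither a site nor a point higher than~$c$. Thus $a,b,c\in B$, and either
$a,s,b,c$ or $a,t,b,c$ is forbidden in~$B$. Each case is a contradiction.

For the converse, use induction on the number of sites plus twice the number of
points. Let $X$ be valid, with at least two items, and let $u$ be its first
item. If $u$ is a site or the highest point, then $X=u\ominus X'$ for a
valid~$X'$. Otherwise, take the rightmost point higher than~$u$. Let $A$ be the
maximal run of consecutive items that contains this point and consists of sites
and points higher than~$u$.

If there is any item between $u$ and $A$, then the item $b$ preceding $A$ is a
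point lower than~$u$. For any point $c\in A$, validity then forbids a site or a
point higher than $c$ between $u$ and~$b$. Hence the points of $A$ are the
highest points of $X$, and no site lies to the left of~$A$. So $X=B\plug A$,
where $B$ is obtained by replacing $A$ with a site. The configuration $B$ is
valid, since any point of $A$ could replace the new site in a forbidden
subsequence. Induction applies to both $A$ and~$B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-2413}}

Let $X_1$ and $X_2$ be valid configurations with fixed derivations, each with
one or two marked items. We always assume that the marks \emph{match}:
corresponding marks are of the same kind, and two marks have the same
horizontal order and, if they are points, the same vertical order. An
\emph{amalgam} is a valid configuration $X_1\cup X_2$ in which $X_1\cap X_2$
consists precisely of the marks. Marks are items of $X_i$, so they are never
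consumed in its derivation.

The operations of the two derivations can no longer be performed in an
arbitrary order. The next lemma shows how to interleave them.

\begin{lemma}\label{lem-greedy}
Suppose that there are two marks, and that either $X_1$ and $X_2$ have no
sites, or the leftmost site of each is marked. Let $Y_i$ be a subterm of the
derivation of $X_i$ containing both marks. If $Y_1$ and $Y_2$ have an amalgam,
then so do $X_1$ and~$X_2$.
\end{lemma}
\begin{proof}
Let $Y$ be an amalgam of $Y_1$ and~$Y_2$. Unless $Y_1=X_1$ and $Y_2=X_2$, we
show that one of the two derivations can be advanced by a step. If the next
step for some $i$ has the form $A\ominus Y_i$, $Y_i\ominus B$ or $B\plug Y_i$,
we apply the same step to~$Y$.

Otherwise, every unfinished derivation is about to consume the leftmost site of
its~$Y_i$. Let $t$ be the leftmost site of $Y$, and say $t\in Y_1$. If
$Y_1=X_1$, then $t$ is marked, so it is also the leftmost site of $Y_2$ and is
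about to be consumed, which is impossible. Thus the first derivation continues
with a step $Y_1\plug A$ consuming~$t$. In particular, $t$ is unmarked and does
not belong to~$Y_2$. Then $Y\plug A$ is an amalgam of $Y_1\plug A$ and~$Y_2$.
\end{proof}

When there are two marks, the \emph{core} of $X_i$ is the smallest subterm
containing both. Using~\eqref{eq-skew} if necessary, we write it as
$B_i\plug A_i$, with one mark in $A_i$ and the other in~$B_i$. We let $t_i$ be
the leftmost site of~$B_i$. If the mark in $B_i$ is a site, it lies to the
right of~$A_i$.

\begin{lemma}\label{lem-amal}
The configurations $X_1$ and $X_2$ have an amalgam in each of these cases:
\begin{itemize}
\item[(i)] there is a single mark $m$;
\item[(ii)] there are two marks $s$ and $m$, and $s$ is the leftmost site of
each~$X_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The \emph{weight} of a derivation is the number of its sites, including the
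consumed ones, plus twice the number of its points. We prove both parts
together, by induction on the total weight of the two derivations.

(i) If some $X_i$ is a single item, there is nothing to prove. Suppose that
$X_1=A\ominus B$, or that $X_1=B\plug A$ with $m\in A$. Then we amalgamate
$X_2$ with the argument containing $m$, and apply the last operation of $X_1$
to the result. The same works for~$X_2$. We may thus assume that
$X_i=D_i\plug E_i$ with $m\in D_i$ for both~$i$. Let $r_i$ be the leftmost site
of~$D_i$.

If $m$ is on the same side of $r_1$ as of $r_2$, then (ii) gives an amalgam $Y$
of $D_1$ and $D_2$ with marks $r_i$ and~$m$, and we take
$Y\plug(E_1\ominus E_2)$. Otherwise, say that $m$ is to the left of $r_1$ and
to the right of~$r_2$. All the sites of $X_1$ are then to the right of~$m$.
By~(i), $X_1$ and $D_2$ have an amalgam~$Y$. Its leftmost site is $r_2$, and we
take $Y\plug E_2$.

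(ii) If both derivations have the form $X_i=s\ominus D_i$, we amalgamate $D_1$
and $D_2$ by~(i) and put $s$ in front.

Suppose next that for some $i$, say $i=2$, we have $s\in A_2$ and the
derivation of $X_2$ is not of the form $s\ominus D_2$. Then $B_2$ has smaller
weight than~$X_2$. The marks $t_2,m$ of $B_2$ match the marks $s,m$ of $X_1$,
so (ii) gives an amalgam $Y$ of $X_1$ and~$B_2$. In $Y\plug A_2$, let the site
$s$ of $A_2$ also serve as the site $s$ of~$X_1$. This is an amalgam of $X_1$
with the core of $X_2$, and Lemma~\ref{lem-greedy} finishes the case.

If $m$ is to the right of $s$, then $s\in A_i$ for both $i$, and one of the
previous two cases applies. If $m$ is to the left of $s$, then no $X_i$ has the
form $s\ominus D_i$. So it remains to treat the case when $m\in A_i$ and
$s\in B_i$ for both~$i$. Here $m$ is to the left of $s$ and is therefore a
point, so $B_i$ has smaller weight than~$X_i$. By~(i), $A_1$ and $A_2$ have an
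amalgam~$A$. By~(ii), $B_1$ and $B_2$ have an amalgam $B$ with marks $t_i$
and~$s$. Then $B\plug A$ amalgamates the cores, and we again use
Lemma~\ref{lem-greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2413}]
Let $X_1$ and $X_2$ be $2413$-avoiders. One mark is handled by
Lemma~\ref{lem-amal}(i). If a pair is marked, its upper point $q$ lies in $A_i$
and its lower point $p$ lies in~$B_i$. Moreover, $p$ is to the left of $t_i$
exactly when the pair is increasing. Lemma~\ref{lem-amal} gives an amalgam $A$
of $A_1$ and $A_2$ with mark $q$, and an amalgam $B$ of $B_1$ and $B_2$ with
marks $t_i$ and~$p$. Then $B\plug A$ amalgamates the cores, and
Lemma~\ref{lem-greedy} applies.
\end{proof}

Together with Fact~\ref{fac-known} and the reflections, this proves that all
twelve classes are $2$-amalgamable.

\section{Completeness of the list}\label{sec-neg}

Throughout this section, $C$ is an infinite $2$-amalgamable class. We
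distinguish three cases, according to how many of the permutations $2413$ and
$3142$ belong to~$C$.

\subsection{Separable classes}

\begin{lemma}\label{lem-sep}
Suppose that all members of $C$ are separable.
\begin{itemize}
\item[(i)] If $\alpha\ominus1$ and $1\ominus\beta$ belong to $C$, then so does
$\alpha\ominus\beta$.
\item[(ii)] If $231\in C$, then $\alpha\ominus1\in C$ for every $\alpha\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the fact that a point outside a subterm of a derivation has the same
position relative to all points of that subterm.

(i) Choose $a$ in the last skew component of $\alpha$ and $b$ in the first skew
component of~$\beta$. Amalgamate $\alpha\ominus1$ with $1\ominus\beta$ so that
$b$ is the extra point of the former and $a$ the extra point of the latter. In
a derivation of the amalgam, let $N=A\ominus B$ be the smallest subterm
containing $a$ and~$b$. Any point of $\alpha$ outside $N$ is above and to the
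left of all of~$N$. Since the last skew component of $\alpha$ is
skew-indecomposable, it lies in~$A$. Consequently, no point of $\alpha$ is
in~$B$. Symmetrically, each point of $\beta$ is in $B$, or below and to the
right of~$N$. The two copies thus form $\alpha\ominus\beta$.

(ii) It suffices to add a point below and to the right of the last skew
component $\alpha'$ of~$\alpha$. If $\alpha'$ is a single point, amalgamate
with~$21$. Otherwise, choose $p$ and $q$ in the first and last sum component
of~$\alpha'$. Amalgamating with $231$ gives a point $z$ below and to the right
of both. Let $N=A\oplus B$ be the smallest subterm of the amalgam containing
$p$ and~$q$. Then $z\notin N$. As in~(i), the first and last sum components of
$\alpha'$ lie in $N$, and hence so does all of~$\alpha'$. So $z$ is the
required point.
\end{proof}

\begin{proposition}\label{pro-sep}
If all members of $C$ are separable, then $C$ is listed in (a) or~(b).
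\end{proposition}
\begin{proof}
We may assume that $12,21\in C$, since otherwise $C$ is $\Av(12)$ or $\Av(21)$.
Amalgamating $12$ with $21$ over a point in the four possible ways, we see that
$C$ meets each of the sets $\{132,312\}$, $\{132,231\}$, $\{213,312\}$ and
$\{213,231\}$. Thus $C$ contains both $231$ and $312$, or both $132$ and~$213$.
After a reflection, assume the former.

Lemma~\ref{lem-sep} and its symmetric versions show that $C$ is closed
under~$\ominus$. They also show that $C$ is closed under
$\alpha\mapsto\alpha\oplus1$ if $213\in C$, under $\alpha\mapsto1\oplus\alpha$
if $132\in C$, and under $\oplus$ if both hold. Recall that $C$ contains all
increasing permutations. Depending on which of $132$ and $213$ it contains, $C$
is therefore $\Av(132,213)$, $\Av(132)$, $\Av(213)$ or $\Av(2413,3142)$.
\end{proof}

\subsection{A homogeneous limit and its rows}

For the other two cases, we pass to an infinite permutation. Fra\"\i ss\'e's
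construction is not available, since it needs amalgamation over larger sets. We
use instead the standard Baire category form of Robinson's finite forcing.

\begin{lemma}\label{lem-limit}
The class $C$ is the age of a countable $2$-homogeneous permutation~$\Gamma$.
\end{lemma}
\begin{proof}
Let $\cX$ be the compact space of pairs of linear orders on $\bbN$ whose age is
contained in~$C$. By $1$-amalgamation, each member of $C$ is contained in a
larger one, and thus extends to an element of~$\cX$. Fix the two orders on the
set $S=\{0\}$ or $S=\{0,1\}$, and let $\cX'$ be the corresponding clopen
subspace. The permutations of $\bbN$ fixing $S$ pointwise act on~$\cX'$.
Amalgamation over $S$ says that any nonempty open subset of $\cX'$ has a
translate meeting any other. By the topological zero-one
law~\cite[Theorem~8.46]{kec}, every invariant Borel subset of $\cX'$ is meager
or comeager. This applies to the set of structures in which the tuple $S$
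satisfies a given first-order formula.

There are countably many formulas and tuples. Hence, in comeager many elements
of $\cX$, any two isomorphic tuples of length at most two satisfy the same
formulas. Comeager many elements also have age $C$, because containing a fixed
member of $C$ is an open dense condition. Take an element with both properties.
They persist in elementary extensions. Finally, every countable structure has a
countable elementary extension in which tuples satisfying the same formulas are
related by an automorphism~\cite[Sections 4.2 and 4.3]{mar}.
\end{proof}

For the rest of this section, assume that \emph{$C$ contains $3142$ and is not
the class of all permutations}, and fix $\Gamma$ as above. If a property
defined from the two orders holds for one pair of $\Gamma$, it holds for every
pair of the same direction. We refer to this as \emph{homogeneity}. In
particular, any pair can play the role of any pair of the same direction in any
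member of~$C$. We record the instances that we need, listing each pair from
left to right.
\begin{itemize}
\item[(E1)] For an increasing pair $(p,q)$, there are $u$ to the left of $p$
and $v$ to the right of $q$ with $y(p)<y(v)<y(u)<y(q)$.
\item[(E2)] For a decreasing pair $(a,b)$, there are $u,d$ with
$x(u)<x(d)<x(a)$ and $y(d)<y(b)<y(u)<y(a)$.
\item[(E3)] For a decreasing pair $(a,b)$, there are $d$ below $b$ and $t$
above $a$ with $x(a)<x(d)<x(t)<x(b)$.
\item[(E4)] If $2413\in C$, then for a decreasing pair $(a,b)$, there are $u$
to the left of $a$ and $v$ to the right of $b$ with $y(b)<y(u)<y(v)<y(a)$.
\end{itemize}

Since $123,321\in C$, both orders of $\Gamma$ are dense and have no endpoints.
We may thus draw $\Gamma$ in the unit square, so that each of its two
projections is the set of rationals in $(0,1)$. Every automorphism then acts on
each coordinate by an increasing homeomorphism of $[0,1]$, and preserves the
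closure $\overline\Gamma$. We say that a set \emph{accumulates} at a point of
the square if it contains a sequence of distinct points converging to it.

An \emph{$m$-grid} consists of $m$ disjoint vertical strips and $m$ disjoint
horizontal strips such that all $m^2$ intersections meet~$\Gamma$. An $m$-grid
contains every permutation of order $m$, so there is no $m$-grid for large~$m$.

\begin{lemma}\label{lem-finite}
Each horizontal or vertical line meets $\overline\Gamma$ in a finite set.
\end{lemma}
\begin{proof}
Suppose that a vertical line contains infinitely many points of
$\overline\Gamma$. For any $m$, some $m$ of them are approached by $\Gamma$
from the same side. Surround them by disjoint horizontal strips. We can then
choose $m$ disjoint vertical strips, successively closer to the line, to
complete an $m$-grid. Horizontal lines are treated in the same way.
\end{proof}

For a pair $e$, let $H(e)$ be the set of points whose height lies between the
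heights of the two points of $e$, inclusive. By (E1) and (E2), every $H(e)$ has
a point to the left of both points of~$e$. It follows that no $H(e)$ has a
leftmost point. Put $\lambda(e)=\inf x(H(e))$.

\begin{definition}
The \emph{row} $J(e)$ is the maximal set of vertically consecutive points of
$\Gamma$ that contains $e$ and satisfies $x>\lambda(e)$.
\end{definition}

A row $J$ is determined by any one of its points together with the number
$\lambda(J)=\inf x(J)$, and two rows are either disjoint or nested. The rows
are an infinite analogue of the nodes of a Cartesian tree~\cite{vui}. The next
lemma shows that this tree is binary.

\begin{lemma}\label{lem-halves}
Every row $J$ splits into a nonempty \emph{lower half} $J^-$ and a nonempty
\emph{upper half} $J^+$, such that $J(e)=J$ if and only if $e$ has one point in
each half. Put $c(J)=\sup y(J^-)=\inf y(J^+)$. If $J(e)=J$ and $a_j\in H(e)$
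satisfy $x(a_j)\to\lambda(J)$, then $y(a_j)\to c(J)$.
\end{lemma}
\begin{proof}
Consider a sequence contained in $H(e)$ for some pair $e\subseteq J$, whose
abscissas tend to $\lambda(J)$ and whose heights tend strictly monotonically to
a number~$c$. It defines a \emph{cut} of $J$: into $\{y<c\}$ and $\{y\ge c\}$
if the heights increase, and into $\{y\le c\}$ and $\{y>c\}$ if they decrease.
A pair in $J$ has row $J$ exactly when one of these cuts separates its points.

By Lemma~\ref{lem-finite}, there are finitely many cuts. They divide $J$ into
$r\ge2$ nonempty consecutive parts. An automorphism that maps one pair with row
$J$ to another preserves $J$, and hence each part. As there are only two
directions, $\binom r2\le2$. Thus $r=2$, and both assertions follow.
\end{proof}

Any row properly contained in $J$ lies in one half of~$J$. We call a half
\emph{wide} if it accumulates at $(\lambda(J),c(J))$. At least one half is
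wide. By the uniqueness of the cut, a wide half has no point at height~$c(J)$.
If $J^+$ is not wide and $J(e)=J$, then $J^+\cap H(e)$ is bounded away from the
line $x=\lambda(J)$. We call a half \emph{narrow} if no point of the other half
lies horizontally between two of its points.

\subsection{Classes containing 3142 but not 2413}

\begin{proposition}\label{pro-one}
If $2413\notin C$, then $C=\Av(2413)$.
\end{proposition}

We assume $2413\notin C$ in this subsection. We will show that the rows behave
like the operation $\plug$, and use them to build every $2413$-avoider.

\begin{lemma}\label{lem-one}
All rows are equivalent under automorphisms. In each row, the lower half is
wide and the upper half is narrow.
\end{lemma}
\begin{proof}
Let $J$ be the row of an increasing pair $(p,q)$, and write $\lambda=\lambda(J)$
and $c=c(J)$. Suppose that points $l_j\in J^+$ tend to $(\lambda,c)$, and fix
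$l_i$ to the left of~$p$. For large $j$, apply (E1) to $(l_j,q)$ to get $u_j$
and~$v_j$. Lemma~\ref{lem-halves} gives $y(u_j)\to c$, so some $v_j$ is
below~$l_i$. For large $k$, the points $l_k,l_i,p,v_j$ then form $2413$. Hence
$J^+$ is not wide, and there are points $l_j\in J^-$ tending to $(\lambda,c)$.

Apply (E1) to the new pairs $(l_j,q)$. For large $j$ we have $u_j\in J^-$, and
so $v_j\in J^-$. Thus $J$ is also the row of the decreasing pair $(q,v_j)$, and
all rows are equivalent.

Suppose that $x(a)<x(b)<x(a')$, with $b\in J^-$ and $a,a'\in J^+$. If $a$ is
above $a'$, then $l_j,a,b,a'$ form $2413$ for large~$j$. Otherwise, for the
increasing pair $e=(b,a')$, the set $J^+\cap H(e)$ has a point to the left
of~$e$. This is false for the increasing pair $(l_j,a')$ with $j$ large,
contradicting homogeneity.
\end{proof}

\begin{lemma}\label{lem-room}
Let $J$ be a row and $F\subseteq J^-$ a finite set.
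\begin{itemize}
\item[(i)] There is a row $K\subseteq J^-$ such that $F\subseteq K^-$ and $K^+$
lies to the left of~$F$.
\item[(ii)] There is a row $K\subseteq J^-$ such that $F\subseteq K^+$.
\item[(iii)] Let $J'$ be a row and let $a,b\in J^-\cap J'^-$. If $a$, $J^+$,
$b$, $J'^+$ appear in this order from left to right, then $J\subseteq J'^-$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $|F|\ge2$. Let $K_0\subseteq J^-$ be the row of the lowest and
the highest point of $F$, and fix $f\in F$. As $J^-$ is wide, it has a point
$l$ above $K_0$ with $x(l)<\lambda(K_0)$. The row $K=J(l,f)$ has
$K_0\subseteq K^-$ and $l\in K^+$. Since $K^+$ is narrow, it satisfies~(i).

Apply (E2) to $(l,f)$, obtaining $u$ and~$d$. The point $d$ is below $f$ and
outside $K_0$, so it is below~$K_0$. If it were below $J$, the upper half of
$J(d,f)$ would contain $u$ and $l$, and would not be narrow. Thus $d\in J^-$,
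and $K=J(d,f)$ satisfies~(ii).

In (iii), the rows are distinct and nested. Suppose that $J'\subseteq J^-$.
Choose $l\in J'^-$ to the left of $a$ and above~$b$. Then $l$, a point of
$J^+$, the point $b$, and a point of $J'^+$ form $2413$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-one}]
Call a configuration \emph{padded} if every site is immediately preceded and
followed by a point. A \emph{realization} of a padded configuration is a copy
of its points in $\Gamma$, together with a row $J_s$ for each site~$s$. We
require that the copy lies in $J_s^-$, and that $J_s^+$ lies to the right of
the points preceding $s$ and to the left of the points following~$s$.

The \emph{base} of a realization is the row of its leftmost site. By
Lemma~\ref{lem-room}(iii), it lies in the lower half of every other~$J_s$. If
there are no sites, the base is any row whose lower half contains the copy.
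Such a row exists, because every finite set lies in a row, and by
Lemma~\ref{lem-one} every row lies in the lower half of another.

Suppose that $B$ has a realization with base~$J$. Choose $l\in J^-$ above and
to the left of the copy. Take $K$ from Lemma~\ref{lem-room}(i), where $F$
consists of the copy and~$l$. Choose $l'\in K^-$ above $l$ and to the left
of~$K^+$. The points $l'$ and $l$ and the row $K$ extend the given realization
to one of $\bullet\ominus\circ\ominus\bullet\ominus B$.

Next, suppose that $B$ has a site and a realization with base $K$, and that $A$
has a realization with base~$J$. By Lemma~\ref{lem-room}(ii), the copy of $A$
lies in the upper half of a row contained in~$J^-$. After applying an
automorphism to the realization of $A$, we may assume that this row is~$K$. The
two copies now form the points of $B\plug A$. They lie in $K$, hence in the
lower half of the row of each remaining site of $A$ or~$B$. Padding ensures
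that the upper halves of these rows are correctly placed. So $B\plug A$ has a
realization.

A single point has a realization. By Lemma~\ref{lem-grammar}
and~\eqref{eq-skew}, the two constructions therefore show that every valid
configuration can be turned into a padded realizable one by inserting points.
In particular, $\Gamma$ contains every $2413$-avoider.
\end{proof}

\subsection{Classes containing both 2413 and 3142}

We now suppose that $2413\in C$, and derive a contradiction. Our assumptions
are now invariant under all reflections. We first check that the rows do not
depend on our choice of the left side.

\begin{lemma}\label{lem-both}
Exchanging left and right in the definitions gives the same rows, the same
halves and the same wide halves. In particular, a wide half of $J$ accumulates
at $(\sup x(J),c(J))$. A half that is not wide is narrow. Every row is the row
of pairs of both directions, so all rows are equivalent under automorphisms.
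\end{lemma}
\begin{proof}
By symmetry, let $J^-$ be wide, with $l_j\in J^-$ tending to $(\lambda,c)$,
where $\lambda=\lambda(J)$ and $c=c(J)$. For $b\in J^-$ and large $j$, apply
(E4) to $(l_j,b)$. Lemma~\ref{lem-halves} gives $y(u_j)\to c$, so the points
$v_j\in J^-$ lie to the right of $b$ and have heights tending to~$c$. Hence
$J^-$ has no rightmost point, and it accumulates at $(\sup x(J^-),c)$.

We claim that every $q\in J^+$ has a point of $J^-$ to its right. Since
$(l_j,q)$ is increasing for large $j$, homogeneity reduces this to finding one
such~$q$. If $J^+$ is wide, choose $q$ close to the line $x=\lambda$. If not,
apply (E1) to $(l_j,q)$; for large $j$, both $u_j$ and $v_j$ belong to~$J^-$.
This proves the claim. It follows that $J$ is the row of pairs of both
directions, that $J$ has no rightmost point, and that $J^-$ accumulates at
$(\sup x(J),c)$.

Let $J(e)=J$, and let $J'$ be the row of $e$ defined from the right. We have
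shown that $J\subseteq J'$, that $J'$ is cut at the same place as $J$, and that
its lower half is wide from the right. The mirror image of our argument gives
$J'\subseteq J$. It also shows that a half wide from the right is wide from the
left.

Finally, suppose that $J^+$ is not wide. For $q\in J^+$, the points of $J^+$
not above $q$ are bounded away from both $\lambda$ and $\sup x(J)$. We can
therefore find a pair $e$ of either direction, with row $J$, whose lower point
is not horizontally between two points of $J^+\cap H(e)$. By homogeneity, all
pairs with row $J$ have this property. If $b\in J^-$ were horizontally between
two points of $J^+$, then $b$ and the higher of the two would violate it.
\end{proof}

Reflecting in the diagonal, we obtain for each pair $e$ its \emph{column}
$I(e)$, with left half $I^-$ and right half~$I^+$. We say \emph{tall} in place
of wide. Thus, if $\kappa$ is the abscissa separating the halves of $I$, a tall
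half accumulates at both $(\kappa,\inf y(I))$ and $(\kappa,\sup y(I))$. We will
exclude first the possibility that both halves are tall, and then the remaining
one.

\begin{lemma}\label{lem-inside}
Suppose that both halves of the columns are tall. Then for every pair $e$, the
column $I(e)$ has a point above $J(e)$ and a point below~$J(e)$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to find a point below $J=J(e)$ when $e=(p,q)$ is
increasing. Write $I=I(e)$, $\beta=\inf y(I)$, $\tau=\sup y(I)$ and
$\alpha=\inf x(I)$, and let $\kappa$ separate the halves of~$I$.

For any $h\in(\beta,\tau)$, there is an increasing pair with column $I$ above
the height $h$, and another below it. So $h$ cannot be fixed by all
automorphisms preserving~$I$. These automorphisms preserve the lines $x=\alpha$
and $x=\kappa$, and by Lemma~\ref{lem-finite} they fix each point of
$\overline\Gamma$ on these lines. Consequently,
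\begin{equation}\label{eq-lines}
(\alpha,h)\notin\overline\Gamma\quad\text{and}\quad
(\kappa,h)\notin\overline\Gamma\qquad\text{for all }h\in(\beta,\tau).
\end{equation}

We claim that $I$ accumulates at $(\alpha,\beta)$. By~\eqref{eq-lines}, we may
assume that points $a_j\in I$ tend to $(\alpha,\tau)$. Choose $b\in I$ so that
$\overline\Gamma$ has no point at height $\tau$ with abscissa in
$(\alpha,x(b)]$. For large $j$, apply (E3) to $(a_j,b)$, obtaining
$d_j,t_j\in I$. Since $y(t_j)\to\tau$, the choice of $b$ gives
$x(t_j)\to\alpha$. Hence $x(d_j)\to\alpha$, while $y(d_j)<y(b)$. The claim now
follows from~\eqref{eq-lines}.

Suppose that $I$ has no point below $J$, and put $Q=I^-\cap J^-$. Then $Q$
accumulates at $(\alpha,\beta)$ and at $(\kappa,\beta)$. For every $p'\in Q$,
the pair $(p',q)$ is increasing, with column $I$ and row~$J$. The automorphisms
preserving both $I$ and $J$ are thus transitive on~$Q$. Hence no number in
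$(\alpha,\kappa)$ is fixed by all of them.

Let $\eta=\sup y(Q)$, and note that $\beta<\eta\le y(q)<\tau$. The closure of
$Q$ contains a point $(\xi,\eta)$ with $\alpha\le\xi\le\kappa$. By
Lemma~\ref{lem-finite}, all these automorphisms fix~$\xi$. So $\xi$ equals
$\alpha$ or $\kappa$, contradicting~\eqref{eq-lines}.
\end{proof}

\begin{lemma}\label{lem-twosided}
Each column has only one tall half, and each row has only one wide half.
\end{lemma}
\begin{proof}
By symmetry, suppose that both halves of the columns are tall. Fix a pair
$e=(p,q)$ with $p$ to the left of $q$, and put $I_1=I(e)$ and $J_1=J(e)$. By
Lemma~\ref{lem-inside} and tallness, there is a point $b\in I_1^+$ below $J_1$
and to the left of~$q$. The decreasing pair $(p,b)$ has column $I_1$, and the
upper half of its row contains~$J_1$.

This has two consequences. First, that upper half is not narrow, so it is wide.
Choosing $b$ above $J_1$ instead shows that lower halves are wide too. Hence
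Lemma~\ref{lem-inside} also holds with rows and columns exchanged. Second, $q$
lies in $I(p,b)^+\cap J(p,b)^+$, so by homogeneity
\begin{equation}\label{eq-corner}
I(f)^+\cap J(f)^+\neq\emptyset\quad\text{for every decreasing pair }f.
\end{equation}

Given a row $J_l\supseteq J_1$ that is the row of a pair with column $I_1$, use
Lemma~\ref{lem-inside} to choose $a_{l+1}\in I_1$ above~$J_l$. Pair it with the
point of $e$ in the other half of $I_1$, and let $J_{l+1}$ be the row of this
pair. Then $J_l\subseteq J_{l+1}^-$ and $a_{l+1}\in I_1\cap J_{l+1}^+$. In the
same way, construct columns $I_k$ and points $b_k$ with
$I_k\subseteq I_{k+1}^-$ and $b_{k+1}\in J_1\cap I_{k+1}^+$.

For $k,l\ge2$, the pair $(a_l,b_k)$ is decreasing, with column $I_k$ and
row~$J_l$. By~\eqref{eq-corner}, $I_k^+$ meets~$J_l^+$. The sets $I_k^+$ occupy
disjoint vertical strips and the sets $J_l^+$ occupy disjoint horizontal
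strips. We obtain an $m$-grid for every $m$, a contradiction.
\end{proof}

After reflections, we may now assume that in every row $J^-$ is wide and $J^+$
is narrow, and that in every column $I^-$ is tall and $I^+$ is narrow. These
assumptions are preserved by the diagonal reflection. Let $L(J)$ and $R(J)$ be
the sets of points of $J^-$ to the left and to the right of~$J^+$,
respectively. Let $D(I)$ be the set of points of $I^-$ below~$I^+$. Tallness
gives $\inf y(D(I))=\inf y(I)$. Also,
\begin{equation}\label{eq-bottom}
\inf y(L(J))=\inf y(J).
\end{equation}
Indeed, $R(J)$ has points with heights tending to $c(J)$, so some decreasing
pair with row $J$ has a point of $L(J)$ below it. By homogeneity, they all do.

\begin{lemma}\label{lem-module}
If $J$ and $I$ are the row and the column of an increasing pair, then
$L(J)=D(I)$ and $J^+=I^+$. In particular, the upper half of any row is
consecutive in both orders.
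\end{lemma}
\begin{proof}
Let the pair be $(p,q)$. Suppose that $p'\in L(J)\cap I^+$. Choose $l\in J^-$
to the left of $p$ and above~$p'$. The column $I'=I(l,q)$ contains $I$, so
$p',q\in I'^+$. But $l\in I'^-$ lies vertically between $p'$ and $q$,
contradicting narrowness. Thus $L(J)\cap I^+=\emptyset$ for every increasing
pair.

Now let $p_1,p_2\in L(J)$, with $p_1$ to the left of~$p_2$. The point $p_2$
lies in $I(p_1,q)$ but not in its right half, so $I(p_2,q)=I(p_1,q)$. It
follows that $L(J)\subseteq D(I)$, and the diagonal reflection gives equality.

For every $q'\in J^+$, we conclude that $D(I(p,q'))=L(J)$. These columns all
contain $p$ and have the same infimum of heights, so they all equal~$I$. Hence
$J^+\subseteq I^+$, and equality again follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Sufficiency was proved in Section~\ref{sec-pos}. For necessity,
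Propositions~\ref{pro-sep} and~\ref{pro-one}, with a reflection, leave only the
case of this subsection. It remains to reach the promised contradiction.

Fix a row $J$ and a point $a\in J^+$. For $b\in R(J)$, put $I_b=I(a,b)$, and
choose $p_b\in D(I_b)$. The increasing pair $(p_b,b)$ has column~$I_b$. By
Lemma~\ref{lem-module}, its row $J_b$ satisfies $J_b^+=I_b^+$ and
$L(J_b)=D(I_b)$. The point $a$ is above $I_b^+$, so $a\notin J_b$, and hence
$J_b\subseteq J^-$.

Suppose that some $z\in J^-$ is below~$J_b$. The row $K=J(z,b)$ then satisfies
$J_b\subseteq K^+\subseteq J^-$. By Lemma~\ref{lem-module}, $K^+$ contains
every point horizontally between $p_b$ and~$b$. As $I_b^-$ is tall, some of
these points are above $a$, which is impossible. Thus no such $z$ exists,
and~\eqref{eq-bottom} yields
\[
\inf y(I_b)=\inf y(D(I_b))=\inf y(L(J_b))=\inf y(J_b)=\inf y(J).
\]
All the columns $I_b$ contain $a$, so they are equal to a single column~$I$,
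and $R(J)\subseteq I^+$. The set $I^+$ is vertically consecutive, and $R(J)$
has points with heights tending to $c(J)$ from below. Hence $I^+$ contains all
points of $J^-$ sufficiently close to $(\lambda(J),c(J))$. But these points lie
to the left of $a$, which belongs to~$I^-$. This contradiction completes the
proof.
\end{proof}

\section{Ramsey classes}\label{sec-ram}

By Theorem~\ref{thm-main} and Fact~\ref{fac-known}, only the classes in (b) and
(c) remain to be examined. Up to reflection, they are covered by the next two
propositions, which therefore prove Theorem~\ref{thm-ramsey}. We use the
standard fact that the Ramsey property for two colors implies it for any finite
number of colors.

\begin{proposition}
The classes $\Av(2413,3142)$ and $\Av(132)$ are $2$-Ramsey.
\end{proposition}
\begin{proof}
Let $C$ be one of these classes, and fix a direction. For $\alpha,\beta\in C$,
we construct $\sigma(\alpha,\beta)\in C$ such that every red-blue coloring of
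its pairs of this direction yields a red copy of $\alpha$ or a blue copy
of~$\beta$. We use induction on $|\alpha|+|\beta|$, starting with
$\sigma(1,\beta)=\sigma(\alpha,1)=1$. Let $*$ be that one of $\oplus$ and
$\ominus$ which creates pairs of our direction, and let $\diamond$ be the
other. In $\Av(132)$, we only use $\oplus$ with a single point as its second
argument.

If $\alpha=\alpha_1\diamond\alpha_2$, take
$\sigma(\alpha_1,\beta)\diamond\sigma(\alpha_2,\beta)$, and proceed similarly
for~$\beta$. Otherwise, $\alpha=\alpha_1*\alpha_2$ and $\beta=\beta_1*\beta_2$.
Choose $\gamma_i\in C$ containing both $\sigma(\alpha_i,\beta)$ and
$\sigma(\alpha,\beta_i)$. As $C$ is $1$-Ramsey, there is a $\delta_2\in C$ with
a monochromatic copy of $\gamma_2$ in every two-coloring of its points. There
is likewise a $\delta_1\in C$ for $\gamma_1$ and $2^{|\delta_2|}$ colors. If
$\alpha_2=\beta_2=1$, we take $\gamma_2=\delta_2=1$.

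Every coloring of $\delta_1*\delta_2\in C$ is constant on the pairs between
some copy of $\gamma_1$ in $\delta_1$ and some copy of $\gamma_2$
in~$\delta_2$. Say that these pairs are red. Either we find a blue $\beta$, or
each $\gamma_i$ contains a red $\alpha_i$, and these two copies form a
red~$\alpha$.
\end{proof}

The coloring in the next proof measures how long a pair takes to grow into an
interval, in the manner of the pin sequences of~\cite{bhv}.

\begin{proposition}
The class $\Av(2413)$ is not $12$-Ramsey.
\end{proposition}
\begin{proof}
Let $\sigma\in\Av(2413)$. For a pair $e$ of $\sigma$, let $R_0(e)$ be its
bounding rectangle. Let $R_{k+1}(e)$ be the bounding rectangle of the points of
$\sigma$ in the horizontal or the vertical strip spanned by~$R_k(e)$. Let
$d(e)$ be the least $k$ with $R_{k+1}(e)=R_k(e)$. Color each increasing pair
$e$ by $d(e)$ modulo~$10$.

Consider the permutation
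\[
\rho=9,\,1,\,7,\,3,\,5,\,8,\,6,\,10,\,4,\,11,\,2.
\]
It avoids $2413$: only $6$, $4$ and $2$ are preceded by an increasing pair of
larger entries, and none of them is followed by a value between the two entries
of such a pair. Take any copy of $\rho$ in $\sigma$, name its points by their
values in $\rho$, and put $e=(5,6)$ and $e'=(1,11)$.

A point $z$ in the horizontal strip of $e$ is neither to the left of $7$ nor to
the right of $4$, since $z,7,5,6$ or $5,6,4,z$ would form $2413$. A point $z$
in the vertical strip of $e$ is neither above $11$ nor below $1$, since
$5,z,4,11$ or $1,7,z,6$ would form $2413$. Thus $R_1(e)\subseteq R_0(e')$. On
the other hand, the rectangles $R_1(e),\dotsc,R_9(e)$ successively contain
$8,7,3,4,10,9,1,2,11$, so $R_0(e')\subseteq R_9(e)$.

It follows that $R_{k+1}(e)\subseteq R_k(e')\subseteq R_{k+9}(e)$ for all~$k$.
Since $d(e)\ge1$, this gives $1\le d(e)-d(e')\le9$. The pairs $e$ and $e'$ have
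different colors, so no copy of $\rho$ is monochromatic.
\end{proof}

\section{Open problems and further directions}

Our proof that the list is complete passes through an infinite permutation. It
shows that amalgamation fails in every other class, but it gives no useful
estimate of where the failure occurs.

\begin{problem}
Let $F$ be a set of permutations of order at most $n$ such that $\Av(F)$ is not
$2$-amalgamable. How large, in terms of $n$, can the smallest two marked
permutations with no amalgam be?
\end{problem}

The structures obtained for the classes in (c) come from a category argument. A
concrete model might explain why these two classes are exceptional.

\begin{problem}
Is there an explicit $2$-homogeneous permutation with age $\Av(2413)$? What is
its automorphism group?
\end{problem}

Finally, the classification of Braunfeld and Simon~\cite{brsi} suggests passing
to more than two orders. Our use of Lemma~\ref{lem-finite} and of the cuts of a
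row does not carry over directly to that setting.

\begin{problem}
For fixed $d\ge3$, are there only finitely many $2$-amalgamable classes of
finite sets with $d$ linear orders?
\end{problem}

\begin{thebibliography}{99}

\bibitem{alje} M.~Albert and V.~Jelínek. Unsplittable classes of separable
permutations. \emph{Electron. J. Combin.} 23(2):P2.49, 2016.

\bibitem{bofo} J.~B\"ottcher and J.~Foniok. Ramsey properties of permutations.
\emph{Electron. J. Combin.} 20(1):P2, 2013.

\bibitem{brsi} S.~Braunfeld and P.~Simon. The classification of homogeneous
finite-dimensional permutation structures. \emph{Electron. J. Combin.}
27(1):P1.38, 2020.

\bibitem{bhv} R.~Brignall, S.~Huczynska and V.~Vatter. Decomposing simple
permutations, with enumerative consequences. \emph{Combinatorica} 28:385--400,
2008.

\bibitem{cam} P.~J. Cameron. Homogeneous permutations. \emph{Electron. J.
Combin.} 9(2):R2, 2002.

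\bibitem{jeop} V.~Jelínek and M.~Opler. Splittability and 1-amalgamability of
permutation classes. \emph{Discrete Math. Theor. Comput. Sci.} 19(2):\#4, 2017.

\bibitem{jv} V.~Jelínek and P.~Valtr. Splittings and Ramsey properties of
permutation classes. \emph{Adv. Appl. Math.} 63:41--67, 2015. Our numbering
follows arXiv:1307.0027.

\bibitem{kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer,
1995.

\bibitem{mar} D.~Marker. \emph{Model Theory: An Introduction}. Springer, 2002.

\bibitem{nese} J.~Nešetřil. Ramsey classes and homogeneous structures.
\emph{Combin. Probab. Comput.} 14:171--189, 2005.

\bibitem{sta} Z.~E. Stankova. Forbidden subsequences. \emph{Discrete Math.}
132:291--316, 1994.

\bibitem{vui} J.~Vuillemin. A unifying look at data structures. \emph{Comm.
ACM} 23:229--239, 1980.

\bibitem{west} J.~West. Generating trees and the Catalan and Schr\"oder
numbers. \emph{Discrete Math.} 146:247--262, 1995.

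\end{thebibliography}

\end{document}
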